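\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Polynomially small values of $\zeta'(\rho)$ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that $\zeta'(\rho)$ is infinitely often as small as a
negative power of $|\rho|$. We prove the function field analogue of this
statement, at simple zeros, over every prime field of odd order. We also show
that two distinct zeros of the zeta function of a curve can be exponentially
close in terms of the genus. The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

How small can the derivative of the Riemann zeta function be at a non-trivial
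zero $\rho=\frac12+i\gamma$? Gonek measured this by the exponent
\[
  \Theta=\inf\{\,c \ | \ |\zeta'(\rho)|^{-1}\ll|\gamma|^{c}\,\},
\]
and random matrix theory predicts that $\Theta=\frac13$ (see \cite{HKO},
\cite{Ng}). It is not known that $\Theta>0$. Using Soundararajan's resonance
method \cite{So}, Ng \cite{Ng} showed on the Riemann hypothesis that
\begin{equation}\label{eq:ng}
  |\zeta'(\rho)|\ll\exp\Big(-c\sqrt{\log|\gamma|/\log\log|\gamma|}\,\Big)
\end{equation}
infinitely often, where the value zero is permitted. Later forms of the
resonance method, such as \cite{BS} and \cite{DMVW}, also produce extreme values
whose logarithm has size $(\log|\gamma|)^{1/2+o(1)}$. The related problem of
small gaps is equally far from its conjectured answer. Gaps of length
$|\gamma|^{-1/3+\epsilon}$ are expected, while Bondarenko and Heap \cite{BH}
have recently reached one half of the average spacing on the Riemann hypothesis.

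We obtain a power saving in both problems over function fields. Throughout,
$p$ is a fixed odd prime. Since multiple zeros do occur in this setting, the
question about derivatives has content only at \emph{simple} zeros.

Our first result concerns the zeta function of a function field $K$ with
constant field $\F_p$ and genus $g$. Its conductor is $\Delta_K=p^{2g-2}$.

\begin{theorem}\label{curves}
There is a sequence of such fields $K$, with $g\to\infty$, for which
$\zeta_K(s)$ has a simple zero $\rho$ satisfying
\[
  0<|\zeta_K'(\rho)|\le\Delta_K^{-1/4+o(1)}.
\]
\end{theorem}

A closer analogue of $\zeta(s)$ at a large height is the following family of
primitive $L$-functions of degree one (see Sawin \cite{Sa}). Let $\mathcal S_n$
be the set of multiplicative characters on the monic polynomials of $\F_p[t]$
which depend only on the $n$ coefficients after the leading one, and which do
depend on the last of these. Like $m\mapsto m^{iT}$, they are ramified only at
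infinity, and $p^n$ plays the role of the height. We put
$L(s,\chi)=\sum_{f\ \mathrm{monic}}\chi(f)|f|^{-s}$, where $|f|=p^{\deg f}$. We
also consider the quadratic characters $\chi_D=(D/\cdot)$.

\begin{theorem}\label{primitive}
$(i)$ For a sequence of $n\to\infty$ there is a character $\chi\in\mathcal S_n$
such that $L(s,\chi)$ has a simple zero $\rho$ on the critical line with
\[
  0<|L'(\rho,\chi)|\le(p^{n})^{-1/32+o(1)}.
\]
$(ii)$ For a sequence of monic squarefree $D$ with $|D|\to\infty$, the function
$L(s,\chi_D)$ has a simple zero $\rho$ on the critical line with
\[
  0<|L'(\rho,\chi_D)|\le|D|^{-1/16+o(1)}.
\]
\end{theorem}

Thus the analogue of Gonek's exponent is positive. We know of no earlier family
of primitive $L$-functions of fixed degree, over a fixed global field, in which
a non-zero $L'(\rho)$ was shown to be as small as a negative power of the
conductor.

Gonek \cite{Go} and Hejhal \cite{He} conjectured that
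$\sum_{0<\gamma<T}|\zeta'(\rho)|^{-2k}\asymp T(\log T)^{(k-1)^2}$ for all real
$k$. This is now expected to fail for large $k$, but the failure has not been
proved (see \cite{BFM}). A single term from Theorem \ref{primitive} $(i)$ shows
that the function field version fails even after the multiple zeros are
discarded.

\begin{corollary}
Fix $k>16$. For a sequence of $n\to\infty$,
\[
  \sum_{\chi\in\mathcal S_n}\ \sum_{\rho\ \mathrm{simple}}|L'(\rho,\chi)|^{-2k}
  \ \ge\ (p^n)^{k/16+o(1)},
\]
where $\rho$ is taken modulo $2\pi i/\log p$. In particular this sum is not
$O(p^n n^{C})$ for any $C$.
\end{corollary}

Our last result is Lehmer's phenomenon with a power saving.

\begin{theorem}\label{gaps}
There is a sequence of biquadratic extensions $K$ of $\F_p(t)$, with
$g\to\infty$, for which $\zeta_K(s)$ has zeros $\rho_1,\rho_2$ satisfying
\[
  0<|\rho_1-\rho_2|\ll 2^{-g/60}.
\]
\end{theorem}

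These theorems fall short of the original problem. We do not improve
\eqref{eq:ng} for the Riemann zeta function, and our exponents are below
$\frac13$. The simple zeros in Theorems \ref{curves} and \ref{primitive} lie
beside a zero of very high multiplicity, which $\zeta(s)$ is not expected to
have. The two zeros in Theorem \ref{gaps} come from different primitive factors
of $\zeta_K(s)$.

\section{Notation}

Implied constants may depend on $p$. We write $e(x)=e^{2\pi ix}$, $\{x\}$ for
the fractional part of $x$, and $\omega(M)$ for the number of distinct primes
dividing $M$. In Sections 3 to 5, $b$ tends to infinity through powers of two,
and
\[
  Q=p^b,\qquad M=\frac{Q+1}{2},\qquad d=4M,\qquad z=p^{1/2-s}.
\]
Then $Q\equiv1\pmod 4$, $M$ is odd, and $d\mid Q^2-1$. We have $p^b\equiv-1$
modulo $M$. Hence $p$ has order exactly $2b$ modulo every divisor of $M$
greater than one, and every prime factor of $M$ exceeds $2b$. It follows that
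\begin{equation}\label{eq:omega}
  \omega(M)\ll b/\log b,\qquad 2^{\omega(M)}=Q^{o(1)},\qquad \varphi(M)\sim M.
\end{equation}
Let $U=(\Z/d\Z)^\times$ and let $H\subset U$ be the subgroup generated by $p$.
It has order $2b$, and it acts freely on the classes $a$ modulo $d$ with
$M\nmid a$.

Fix a valuation $v$ on $\overline{\Q}$ with $v(p)=1$. Let $F=\F_{Q^2}$, and let
$\eta$ be the Teichm\"uller character of $F^\times$ raised to the power
$-(Q^2-1)/d$. It has order $d$. The kernel of $\eta^2$ is $\F_Q^\times$, and the
restriction of $\eta$ to $\F_Q^\times$ is the quadratic character $\lambda$. For
$a\not\equiv0\pmod d$ we define the normalized Gauss sum
\[
  \tau(a)=\frac1Q\sum_{x\in F^\times}\eta^a(x)e_F(x),\qquad
  e_F(x)=e\big(\mathrm{Tr}_{F/\F_p}(x)/p\big).
\]
It satisfies $|\tau(a)|=1$ and $\tau(pa)=\tau(a)$.

\section{Explanation of the method}

Suppose that an $L$-function of conductor about $p^d$ has a zero of multiplicity
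$\asymp d/\log d$, and a simple zero $\rho$ within $d^{-c}$ of it. Then we expect
$|L'(\rho)|$ to be at most $d^{-c'd/\log d}=e^{-c'd}$. So a gap which is only a
power of the logarithm of the conductor is enough.

Zeros of such multiplicity arise from Gauss sums whose characters have order
dividing $Q+1$. This goes back to Tate and Shafarevich \cite{TS} and was developed
by Ulmer \cite{Ul}. The effect of nearby zeros on special values is studied by
Hindry and Pacheco \cite{HP}. Our device is to use characters of order dividing
$2(Q+1)$. Half of their Gauss sums still produce multiple zeros, and the other
half supply the simple zero. Indeed,
\begin{equation}\label{eq:pure}
  \tau(a)=(-1)^{a/2}\quad(a\ \text{even},\ a\ne0),\qquad
  \tau(a+2M)=\overline{\tau(a)}\quad(a\ \text{odd}).
\end{equation}
For the first formula, which is classical, we sum over each coset
$x\F_Q^\times$. The sum of $e_F$ over this coset is $Q-1$ if $x+x^Q=0$, and $-1$
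otherwise. There is one coset of the first kind. It contains the $M$-th power
$\xi$ of a generator of $F^\times$, so $\tau(a)=\eta^a(\xi)=(\pm i)^a$. The second
formula holds because $a+2M\equiv-Qa\pmod d$ and $\eta(-1)=1$.

\begin{proposition}\label{formula}
Define $L(s)$, a set $A\subset\Z/d\Z$, and numbers $E(a)$ for $a\in A$, in one of
the following ways.

\noindent $(i)$ Let $1<\kappa<d$, $(\kappa,d)=1$ and $\kappa\equiv1\pmod4$. Let
$K$ be the function field of $y^d=t(1-t)^{\kappa-1}$ over $\F_p$. Put
\[
  L(s)=\zeta_K(s),\qquad A=\{a:(\kappa-1)a\ne0\},\qquad
  E(a)=-\tau(a)/\tau(\kappa a).
\]
$(ii)$ Let $\chi(f)=e(p^{-1}\sum_\alpha\alpha^d)$, where $\alpha$ runs over the
roots of $f$ with multiplicity. Put
\[
  L(s)=L(s,\chi),\qquad A=\{a\ne0\},\qquad E(a)=-\tau(a).
\]
$(iii)$ Let $D=t^d-1$. Put $L(s)=L(s,\chi_D)$ and $A=\{a\ne0,2M\}$. Let
$E(a)=\tau(a)^2$ for odd $a$, and $E(a)=-1$ for even $a$.

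In each case
\begin{equation}\label{eq:product}
  L(s)=R(s)\prod_{\substack{a\in A/H\\ M\nmid a}}\big(1-E(a)z^{2b}\big),
\end{equation}
where $R(s)$ is holomorphic and $O(1)$ on the critical line. Any zero of $R(s)$
on that line satisfies $E(a)z^{2b}=1$ for some $a\in A$ with $M\mid a$. In case
$(i)$ we have $2g=|A|$, and in case $(ii)$ we have $\chi\in\mathcal S_d$.
\end{proposition}

\begin{proof}
We use the formulae of Davenport and Hasse \cite{DH} and Weil \cite{We}. They
state that $L(s)$, apart from the factor $(1-p^{-s})^{-1}(1-p^{1-s})^{-1}$ in
$(i)$ and $1-p^{-s}$ in $(iii)$, equals
\[
  \prod_{o\in A/H}\big(1-\varepsilon_oz^{|o|}\big),\qquad
  \varepsilon_o^{2b/|o|}=-S(a)/Q\quad(a\in o).
\]
Here $S(a)$ is respectively
\[
  \sum_{x\in F}\eta^a(x)\eta^{(\kappa-1)a}(1-x),\qquad Q\tau(a),\qquad
  \sum_{x\in F}\eta^a(x)\eta^{2M}(x-1).
\]
The first and third sums are Jacobi sums. They equal
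\[
  Q\,\frac{\tau(a)\tau((\kappa-1)a)}{\tau(\kappa a)}\qquad\text{and}\qquad
  Q\,\frac{\tau(a)\tau(2M)}{\tau(a+2M)}.
\]
By \eqref{eq:pure} we get $-S(a)/Q=E(a)$ in all three cases. At most three
elements of $A$ are divisible by $M$, and we place their orbits in $R(s)$. In
$(i)$ the numerator of $\zeta_K$ has degree $2g$ in $z$, so $2g=|A|$. In $(ii)$,
Newton's identities and $p\nmid d$ show that $\chi\in\mathcal S_d$.
\end{proof}

The next lemma makes the opening remark of this section precise.

\begin{lemma}\label{principle}
In any case of Proposition \ref{formula}, suppose that $E(a)=-1$ for at least $N$
elements $a\in A$ with $M\nmid a$. Fix $\theta>0$, and suppose that $a_0\in A\cap U$
satisfies
\[
  |E(a_0)+1|\le Q^{-\theta+o(1)},\qquad
  E(a)\ne E(a_0)\quad(a\in A\setminus Ha_0).
\]
Then $L(s)$ has a simple zero $\rho$ on the critical line with
$|L'(\rho)|\le p^{-\theta N/2+o(d)}$.
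\end{lemma}

\begin{proof}
Choose $\rho$ with $E(a_0)z^{2b}=1$. Then $|z|=1$, and the factor belonging to
$a_0$ is the only one in \eqref{eq:product} which vanishes at $\rho$. Its
derivative has modulus $2b\log p$, so $\rho$ is simple. At least $N/2b$ other
factors have modulus $|1+z^{2b}|=|E(a_0)+1|$. There are at most $d/2b$ factors in
the product, and each has modulus at most $2$. Hence
\[
  |L'(\rho)|\ll b\,2^{d/2b}\,Q^{(-\theta+o(1))N/2b}=p^{-\theta N/2+o(d)}.
  \qedhere
\]
\end{proof}

It remains to find $a_0$. We make $E(a_0)$ close to $-1$ by the box principle in
Theorem \ref{curves}, and by equidistribution in Theorem \ref{primitive}. In
both proofs we separate $E(a_0)$ from the other $E(a)$ by its prime
factorization.

\section{Small values of $\zeta_K'(\rho)$: Proof of Theorem \ref{curves}}

Let $Y$ be the set of Dirichlet characters $\psi$ modulo $d$ with $\psi(-1)=-1$
and $\psi(p)=1$. We need two lemmas. The second follows the method which Koblitz
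and Rohrlich \cite{KR} used to distinguish factors of Fermat Jacobians.

\begin{lemma}\label{characters}
The set $Y$ is non-empty and has the following properties.

\noindent $(i)$ All but $o(|Y|)$ of its members are primitive.

\noindent $(ii)$ If $h\in U\setminus H$, then $\psi(h)=1$ for at most half of the
$\psi\in Y$.

\noindent $(iii)$ If $\kappa\in U$ and $\kappa^2\notin\pm H$, then $\psi(\kappa)=1$
for at most one third of the $\psi\in Y$.
\end{lemma}

\begin{proof}
The only element of order two in $H$ is $Q$, and $Q\equiv1\pmod4$. So
$-1\notin H$. Thus $Y$ is a coset of the character group of $U/{\pm H}$, and
$|Y|=\varphi(M)/2b$.

$(i)$ Every $\psi\in Y$ has $\psi(-Q)=-1$, while $-Q\equiv1\pmod{2M}$. So the
conductor of $\psi$ does not divide $d/2$. Now let $\ell$ be a prime factor of
$M$. If $\ell\ne M$, the count above applies to the modulus $d/\ell$. It shows
that $\varphi(M/\ell)/2b\le|Y|/2b$ members of $Y$ have conductor dividing
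$d/\ell$. If $\ell=M$ there is at most one such member, and the same bound holds
for large $b$. In all, at most $\omega(M)|Y|/2b$ members are imprimitive. This is
$o(|Y|)$ by \eqref{eq:omega}.

$(ii)$, $(iii)$ If $h$ has order $k$ in $U/{\pm H}$, then $\psi(h)$ takes $k$
distinct values on $Y$, each equally often. This proves $(iii)$, and also $(ii)$
unless $h\in-H$. In that case $\psi(h)=-1$ for every $\psi\in Y$.
\end{proof}

\begin{lemma}\label{relations}
Let $a_1,\dots,a_r$ be non-zero classes modulo $d$ and let $n_1,\dots,n_r\in\Z$.
If $\prod_i\tau(a_i)^{n_i}=\pm1$, then $\sum_in_i\psi(a_i)=0$ for every primitive
$\psi\in Y$.
\end{lemma}

\begin{proof}
Put $B(a)=\{a/d\}-\frac12$. Stickelberger's theorem \cite[\S6.2]{Wa} states that
\[
  v(\tau(a))=\sum_{j=0}^{2b-1}B(p^ja).
\]
For $h\in U$, the automorphism which fixes $e(1/p)$ and sends $e(1/d)$ to $e(h/d)$
takes $\tau(a)$ to $\tau(ha)$. We apply it to the relation and take valuations.
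We then multiply by $\overline\psi(h)$ and sum over $h$. Since $\psi(p)=1$, we
obtain
\[
  2b\sum_in_i\sum_{h\in U}\overline\psi(h)B(ha_i)=0.
\]
As $\psi$ is primitive, the inner sum equals
$\psi(a_i)\sum_h\overline\psi(h)B(h)$, whether or not $a_i$ is a unit. This
follows on expanding $B$ in additive characters modulo $d$. Finally,
$\sum_h\overline\psi(h)B(h)=-L(0,\overline\psi)$, which is non-zero because $\psi$
is odd and primitive.
\end{proof}

\noindent{\it Proof of Theorem \ref{curves}.}
We first choose $\kappa$ and $a_0$. If $\kappa\in U$ and $\kappa^2\in\pm H$, then
$\kappa^2$ is a power of $p$ modulo $M$. A unit modulo $M$ has at most
$2^{\omega(M)}$ square roots. So at most $V=2^{\omega(M)+1}b$ such classes
$\kappa$ are congruent to $1$ modulo $4$.

Divide the unit circle into $\lfloor\varphi(M)/(V+1)\rfloor$ equal arcs. There
are $\varphi(M)$ classes $a\in U$ with $a\equiv1\pmod4$. Hence one arc contains
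$\tau(a)$ for at least $V+1$ of them. Let $a_0$ be one of these classes. Their
quotients by $a_0$ are distinct, so one quotient $\kappa$ satisfies
\[
  \kappa\equiv1\pmod4,\qquad\kappa^2\notin\pm H,\qquad
  |\tau(\kappa a_0)-\tau(a_0)|\ll\frac{V}{\varphi(M)}=Q^{-1+o(1)}.
\]
We use case $(i)$ of Proposition \ref{formula} with this $\kappa$. Then $a_0\in A$
and $|E(a_0)+1|\le Q^{-1+o(1)}$.

Next suppose that $E(a)=E(a_0)$ with $a\in A$. Lemma \ref{relations} gives
\begin{equation}\label{eq:simple}
  \big(\psi(a)-\psi(a_0)\big)\big(1-\psi(\kappa)\big)=0
\end{equation}
for every primitive $\psi\in Y$. If $a\notin U$, the first factor never vanishes.
If $a\in U\setminus Ha_0$, it vanishes for at most half of $Y$, by Lemma
\ref{characters} $(ii)$. The second factor vanishes for at most one third of $Y$,
by part $(iii)$. Since $\frac12+\frac13<1$, both possibilities contradict
\eqref{eq:simple} and part $(i)$ when $b$ is large. Therefore $a\in Ha_0$.

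Finally we count the $a$ with $E(a)=-1$. By \eqref{eq:pure} and
$\kappa\equiv1\pmod4$, every even $a\in A$ has this property. Put
$r=(\kappa-1,M)$. The complement of $A$ is the subgroup of order $4r$ generated
by the odd number $M/r$. It contains every multiple of $M$, and half of its
elements are even. So $A$ has $|A|/2=g$ even elements, none divisible by $M$.
Also $r\ne M$, because $\kappa\ne1$. Hence $2g=d-4r\ge d/2$.

We may now apply Lemma \ref{principle} with $\theta=1$ and $N=g$. It gives a
simple zero with
\[
  |\zeta_K'(\rho)|\le p^{-g/2+o(g)}=\Delta_K^{-1/4+o(1)}.\qquad\Box
\]

\section{Small values of $L'(\rho,\chi)$: Proof of Theorem \ref{primitive}}

In cases $(ii)$ and $(iii)$ of Proposition \ref{formula} there is no parameter
$\kappa$, and we must place a single Gauss sum near a prescribed point. The
equidistribution of all the Gauss sums of a finite field is due to Deligne (see
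\cite[Chapter 1]{Ka1}). We need it for a set of about $Q$ of the $Q^2-1$
characters of $F^\times$.

\begin{proposition}\label{equi}
For every $w_0$ with $|w_0|=1$ there is an $a_0\in U$ with
$|\tau(a_0)-w_0|\le Q^{-1/4+o(1)}$.
\end{proposition}

\noindent{\it Proof of Theorem \ref{primitive}.}
Let $a_0\in U$ and $a\ne0$. We claim that, for large $b$,
\begin{equation}\label{eq:distinct}
  \tau(a_0)^2\ne-1,\qquad\text{and}\qquad
  \tau(a)^2=\tau(a_0)^2\ \Longrightarrow\ a\in Ha_0.
\end{equation}
By Lemma \ref{relations}, $\tau(a_0)^2=-1$ would give $\psi(a_0)=0$ for a
primitive $\psi\in Y$, which is false. Likewise $\tau(a)^2=\tau(a_0)^2$ gives
$\psi(a)=\psi(a_0)$ for all primitive $\psi\in Y$. This forces $a\in U$, and then
$a\in Ha_0$ by Lemma \ref{characters} $(i)$ and $(ii)$.

For part $(i)$ we use case $(ii)$ of Proposition \ref{formula}, so that $n=d$.
Choose $a_0$ by Proposition \ref{equi} with $w_0=1$. By \eqref{eq:pure},
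$E(a)=-1$ for the $M-1$ non-zero multiples of $4$, none of which is divisible by
$M$. In view of \eqref{eq:distinct}, Lemma \ref{principle} applies with
$\theta=\frac14$ and $N=M-1$. We obtain a simple zero with
\[
  |L'(\rho,\chi)|\le p^{-M/8+o(d)}=p^{-d/32+o(d)}.
\]

For part $(ii)$ we use case $(iii)$ and take $w_0=i$. Now $E(a)=-1$ for all the
$2M-2$ even $a\in A$. By \eqref{eq:distinct}, Lemma \ref{principle} applies with
$\theta=\frac14$ and $N=2M-2$. We obtain a simple zero with
$|L'(\rho,\chi_D)|\le p^{-d/16+o(d)}$. The polynomial $D=t^d-1$ is squarefree,
since $p\nmid d$. $\Box$

\medskip
\noindent{\it Proof of Proposition \ref{equi}.}
We use the following case of Katz's theorem on hypergeometric sheaves
\cite[Theorem 8.4.2]{Ka2}. Let $m\ge1$ and $c\in\overline{\F}_p^{\,\times}$. On the
variety
\begin{equation}\label{eq:katz}
  x_1\cdots x_m=c\,x_1'\cdots x_m'\quad\text{in }\mathbb G_{\mathrm m}^{2m}
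  \text{ over }\overline{\F}_p,
\end{equation}
take the tensor product of the Artin--Schreier sheaf of $\sum_i(x_i+x_i')$ and
the quadratic Kummer sheaf of $x_1\cdots x_m$. Its compactly supported cohomology
vanishes outside degree $2m-1$, and there it has dimension at most $m$. In Katz's
terminology this is the stalk at $(-1)^mc$ of the hypergeometric sheaf of type
$(m,m)$ with the disjoint lists of characters $(\lambda,\dots,\lambda)$ and
$(1,\dots,1)$.

For $w\in F^\times$ put $T(w)=\sum_{a\ \mathrm{odd}}\overline\eta^a(w)\tau(a)^m$,
where $a$ runs modulo $d$. The sum of $\eta^a(y)$ over odd $a$ equals
$(Q+1)\lambda(y)$ if $y\in\F_Q^\times$, and zero otherwise. Opening the Gauss
sums gives
\[
  T(w)=\frac{Q+1}{Q^m}
  \sum_{\substack{u_1,\dots,u_m\in F^\times,\ y\in\F_Q^\times\\ u_1\cdots u_m=wy}}
  \lambda(y)\,e_F(u_1+\dots+u_m).
\]
We regard each $u_i$ as an $\F_Q$-point of the Weil restriction of
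$\mathbb G_{\mathrm m}$ from $F$ to $\F_Q$. The last sum is then a character sum
over the $\F_Q$-points of a variety. Over $\overline{\F}_p$, the variable $u_i$
becomes a pair $(x_i,x_i')$, its trace to $\F_Q$ becomes $x_i+x_i'$, and the
equation becomes
\[
  x_1\cdots x_m=wy,\qquad x_1'\cdots x_m'=w^Qy.
\]
On eliminating $y$ we get the variety \eqref{eq:katz} with $c=w^{1-Q}$, carrying
the sheaf described above. By Deligne \cite[Th\'eor\`eme 3.3.1]{De}, the
eigenvalues of the $Q$-power Frobenius in degree $2m-1$ have modulus at most
$Q^{m-1/2}$. The trace formula therefore gives
\[
  |T(w)|\le(Q+1)\,m\,Q^{-1/2}\le2mQ^{1/2}.
\]

Let $r\mid M$. Every $r$-th root of unity is a value of $\eta$. So the sum of
$\tau(a)^m$ over the odd multiples $a$ of $r$ is an average of $r$ sums $T(w)$.
By M\"obius inversion and \eqref{eq:omega},
\[
  \frac1{|U|}\Big|\sum_{a\in U}\tau(a)^m\Big|
  \le\frac{2^{\omega(M)}mQ^{1/2}}{\varphi(M)}=mQ^{-1/2+o(1)}
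\]
uniformly in $m$. We use the Erd\H{o}s--Tur\'an inequality with the frequencies
$m\le Q^{1/4}$. It shows that the points $\tau(a)$, $a\in U$, have discrepancy at
most $Q^{-1/4+o(1)}$ on the unit circle. The proposition follows. $\Box$

\section{Small gaps between zeros: Proof of Theorem \ref{gaps}}

We shall show that quadratic $L$-functions of a given conductor have
exponentially many distinct zeros between them. The reduction of these
$L$-functions modulo $2$ has been used in \cite{ELS} and \cite{BLV}. Here we need
their reduction modulo $4$.

Let $n$ be a large power of $3$, and let $P$ run over the monic irreducible
polynomials of degree $n$. Put
\[
  \mathcal L_P(u)=\sum_{f\ \mathrm{monic}}\Big(\frac fP\Big)u^{\deg f},\qquad
  W_P(x)=x^{n-1}\mathcal L_P(1/x).
\]
By quadratic reciprocity, $\mathcal L_P$ is the numerator of the zeta function
of $y^2=-P(t)$. Thus $W_P\in\Z[x]$ is monic of degree $n-1$, and its roots have
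modulus $\sqrt p$.

\begin{lemma}\label{modfour}
The polynomials $W_P$ occupy $\gg2^{0.37n}$ classes modulo $4$.
\end{lemma}

\begin{proof}
For $k<n$, let $\nu_k(P)$ be the number of monic irreducible $f$ of degree $k$
with $(f/P)=-1$. Comparing Euler products, we have modulo $(4,u^n)$
\[
  (1-pu)\mathcal L_P(u)\equiv\prod_{k<n}\Big(\frac{1-u^k}{1+u^k}\Big)^{\nu_k(P)}
  \equiv1+2\sum_{k<n}\nu_k(P)\frac{u^k}{1+u^k}.
\]
So $W_P$ modulo $4$ determines, one after another, the parities of
$\nu_1(P),\dots,\nu_{n-1}(P)$. Moreover $(-1)^{\nu_k(P)}=(F_k/P)$, where $F_k$ is
the product of the monic irreducible polynomials of degree $k$.

Let $J=\lfloor0.37n\rfloor$, and let $\mu$ be the probability distribution of the
vector $((F_k/P))_{k\le J}$ in $\{\pm1\}^J$. A non-empty product of distinct $F_k$
with $k\le J$ is a non-constant squarefree polynomial $G$ of degree at most
$2p^J$. Weil's Riemann hypothesis gives $\sum_P(G/P)\ll p^{J+n/2}/n$, and there
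are $\asymp p^n/n$ choices of $P$. Hence each non-trivial Fourier coefficient of
$\mu$ is $O(p^{J-n/2})$. By Parseval's identity and $p\ge3$,
\[
  \sum_{\sigma\in\{\pm1\}^J}\mu(\sigma)^2\le2^{-J}+O(p^{2J-n})
  \ll2^{-0.37n}+3^{-0.26n}\ll2^{-0.37n}.
\]
By Cauchy's inequality, the support of $\mu$ has $\gg2^{0.37n}$ elements.
\end{proof}

\noindent{\it Proof of Theorem \ref{gaps}.}
For $k<n$, the coefficient of $u^k$ in $\mathcal L_P$ is a sum of $p^k$ signs, and
so it is odd. Therefore
\[
  W_P(x)\equiv\Phi_n(x)\,\frac{x^{n/3}-1}{x-1}\pmod2,
\]
where $\Phi_n$ is the cyclotomic polynomial. The two factors are coprime modulo
$2$. The first is irreducible modulo $2$, since $2$ is a primitive root modulo
$n$. By Hensel's lemma, $W_P=A_PB_P$ with monic $A_P,B_P\in\Z_2[x]$ lifting these
factors, and $A_P$ is irreducible over $\Q_2$.

There are at most $2^{n/3}$ possibilities for $B_P$ modulo $4$. By Lemma
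\ref{modfour} there are $\gg2^{(0.37-1/3)n}\ge2^{n/30}$ distinct polynomials
$A_P$. Fix an embedding of $\overline{\Q}$ in $\overline{\Q}_2$ and choose one
root of each. These roots are distinct algebraic numbers, and as complex numbers
they lie on the circle of radius $\sqrt p$. So two of them, belonging to
$P_1\ne P_2$, satisfy
\[
  0<|\alpha_1-\alpha_2|\ll2^{-n/30}.
\]

Let $K=\F_p(t,\sqrt{-P_1},\sqrt{-P_2})$. The numerator of $\zeta_K$ is the product
of the numerators for its three quadratic subfields. These have genera
$(n-1)/2$, $(n-1)/2$ and $n-1$, so $g=2n-2$. Each solution of $p^{\rho}=\alpha_1$
or $p^{\rho}=\alpha_2$ is a zero of $\zeta_K(s)$. Choosing one solution of each
equation, as close together as possible, we get
\[
  0<|\rho_1-\rho_2|\ll2^{-n/30}\le2^{-g/60}.\qquad\Box
\]

\end{document}
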